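\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rM}{\mathrm{M}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\len}[1]{\lVert #1 \rVert}
\newcommand{\defterm}[1]{\textbf{#1}}

\newtheorem{lemma}{Lemma}[section]
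\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\title[Degree bounds for polarized isogenies]{Uniform degree bounds with optimal exponent for polarized isogenies of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be principally polarized abelian varieties of dimension~$g$ which are related by a polarized isogeny, and also by an unpolarized isogeny of degree~$n$.
Orr showed that they are related by a polarized isogeny of degree at most $cn^{4g}$, with an inexplicit constant $c$ depending on~$A$.

We replace this bound by $(2\Delta)^{\kappa} n^{2g}$, where $\Delta$ is the discriminant of the endomorphism ring of $A$ and $\kappa$ depends only on~$g$.
For every $g \geq 2$, the exponent $2g$ is best possible and a positive power of $\Delta$ is necessary.
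Over an algebraically closed field we determine the best exponent of $n$ for each individual~$A$.
As a consequence, the Masser--W\"ustholz isogeny theorem holds for polarized isogenies, with constants depending only on the dimension.

The proofs combine the geometry of numbers with the Hasse principle for classical groups.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the increase in degree which is needed when an isogeny between two abelian varieties is replaced by one that respects their polarizations.
The question amounts to finding small similitudes between Hermitian forms over an algebra with positive involution, and most of our work takes place in that setting.

\subsection{Polarized isogenies and the discriminant}

Let $(A,\lambda)$ and $(B,\mu)$ be polarized abelian varieties of dimension $g \geq 1$ over a field~$K$.
All homomorphisms are taken over~$K$.
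An isogeny $h \colon A \to B$ is \defterm{polarized} if $h^*\mu = m\lambda$ for a positive integer $m$, which we call the \defterm{multiplier} of~$h$.
When both polarizations are principal, $\deg h = m^g$.

Let $\dag$ be the Rosati involution of $E = \End A \otimes \Q$ attached to $\lambda$, and put $R = \End A \cap (\End A)^\dag$.
If $\lambda$ is principal, then $R = \End A$.
The \defterm{discriminant} $\Delta = \Delta(A,\lambda)$ is the Gram determinant of the positive definite form $\Tr(x^\dag y)$ on $R$, where $\Tr$ is the trace of the regular representation of $E$ over~$\Q$.
It is a positive integer.

We write $\rad N$ for the product of the primes which divide~$N$.

\subsection{A uniform degree bound}

Suppose that $\lambda$ and $\mu$ are principal, that some polarized isogeny $A \to B$ exists, and that we know an isogeny $A \to B$ of degree~$n$.
Orr proved that there is a polarized isogeny of degree at most $c(A,\lambda)\, n^{4g}$ (\cite{orr} Theorem~1.3).
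His constant arises from compact sets in $p$-adic groups and from representatives of an adelic class set, and its dependence on $A$ is not estimated.
We know of no later improvement of this general bound.
In related work, Pham~\cite{pham} treats superspecial abelian surfaces, and Richard (\cite{richard} Theorem~5.1) constructs isogenies which respect the polarizations approximately, up to a factor depending on~$A$.

Our first theorem (section~\ref{sec:uniform}) halves Orr's exponent and makes the constant polynomial in the discriminant.
It also allows arbitrary polarizations, and it involves only the exponent of the kernel of the given isogeny.

\begin{theorem} \label{thm:uniform}
For each $g$ there is an effectively computable constant $\kappa = \kappa(g)$ with the following property.
Let $(A,\lambda)$ and $(B,\mu)$ be polarized abelian varieties of dimension $g$ over any field, and let $\Delta = \Delta(A,\lambda)$.
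Suppose that
\begin{enumerate}
\item some polarized isogeny $A \to B$ exists, and
\item $f \colon A \to B$ is an isogeny, and $N$ is a positive integer which kills $\ker \lambda$ and $\ker(\mu \circ f)$.
\end{enumerate}
Then there is a polarized isogeny $h \colon A \to B$ with multiplier at most $(2\Delta)^\kappa N \rad N$.

In particular, if $\lambda$ and $\mu$ are principal and $\deg f = n$, we can achieve
\[ \deg h \leq (2\Delta)^{g\kappa} \, n^{2g}. \]
\end{theorem}

For $g \geq 2$ there is no bound in terms of $g$ and $n$ alone.
Indeed, Proposition~\ref{prop:example} shows that we must have $\kappa(g) \geq 1$.
We do not determine the least possible value of $\kappa(g)$, and the value given by our proof is large.

\subsection{The best exponent for a fixed abelian variety} \label{ssec:intro-exponent}

Our second theorem (section~\ref{sec:exponent}) settles the dependence on~$n$.
Assume that $K$ is algebraically closed and that $\lambda$ is principal.
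Let $A_1, A_2, \dotsc$ be the simple isogeny factors of $A$, listed without repetition.
Let $Z_i$ be the centre of $\End A_i \otimes \Q$, let $F_i$ be the maximal totally real subfield of $Z_i$, and let $d_i^2$ be the dimension of $\End A_i \otimes \Q$ over~$Z_i$.
Put
\[
\gamma_i = \frac{2\dim A_i}{d_i [Z_i:\Q]}, \qquad
w_i = \begin{cases}
\gamma_i/2 & \text{if $A_i$ has Albert type I or II,} \\
\gamma_i & \text{if $A_i$ has Albert type III or IV.}
\end{cases}
\]
Let $I$ be the set of $i$ such that $A_i$ is not a supersingular elliptic curve, and let
\[ w = \min_{i \in I} w_i. \]

We call a prime $p$ \defterm{good} if $p \nmid 2\Delta$, and \defterm{bad} otherwise.
A good prime is \defterm{hyperbolic} if $E \otimes \Q_p$ contains an idempotent $e$ with $e^\dag = 1-e$.
Lemma~\ref{lem:hyperbolic} translates this into a splitting condition in number fields.
Define
\[ w' = \min \, w_i \deg \fp, \]
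where $\deg \fp$ is the residue degree over $\Q$, and the minimum is over all $i \in I$ and all primes $\fp$ of $F_i$ such that
\begin{enumerate}[(a)]
\item $\fp$ lies over a good prime which is not hyperbolic, and
\item either $A_i$ has type III, or $A_i$ has type IV and $\fp$ splits in~$Z_i$.
\end{enumerate}
The minimum of the empty set is $\infty$.
Finally, put
\[ k(A,\lambda) = \max \bigl( g/w, \; 2g/w' \bigr). \]
The $\gamma_i$ are positive integers, so $k(A,\lambda) \leq 2g$.

\begin{theorem} \label{thm:exponent}
Let $(A,\lambda)$ be a principally polarized abelian variety of dimension $g$ over an algebraically closed field, and let $k = k(A,\lambda)$.
Consider principally polarized abelian varieties $(B,\mu)$ which receive a polarized isogeny from $(A,\lambda)$, together with isogenies $f \colon A \to B$, and write $n = \deg f$.
\begin{enumerate}
\item For every such $(B,\mu,f)$ there is a polarized isogeny $A \to B$ of degree at most $(2\Delta)^{\kappa'} n^k$, where $\kappa'$ depends only on~$g$.
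\item There are a constant $c > 0$ and a sequence of such $(B,\mu,f)$, with $n \to \infty$, for which every polarized isogeny $A \to B$ has degree at least $cn^k$.
\end{enumerate}
\end{theorem}

Here are some values of $k$ for complex abelian varieties.
If $E$ is a totally real field, then $k = [E:\Q]$.
If $E$ is a CM field of degree $2g$ which is Galois over $\Q$, then $w=1$ and $w' = \infty$, so $k = g$.
If $g \geq 2$ and $A$ is the product of a CM elliptic curve with an abelian variety whose endomorphism ring is $\Z$, then no prime is hyperbolic, $w' = 1$ and $k = 2g$.
Thus the exponent $2g$ in Theorem~\ref{thm:uniform} is optimal for every $g \geq 2$.

\subsection{Proof of the upper bounds}

As in \cite{orr}, we pass to an equation in the endomorphism algebra.
The definitions of $\Delta$ and of good, bad and hyperbolic primes make sense for any $\dag$-stable order $R$ in a semisimple $\Q$-algebra $E$ with positive involution~$\dag$.
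Write $R_p = R \otimes \Z_p$ and $E_p = E \otimes \Q_p$.
We say that a positive integer $m_0$ is \defterm{admissible} for $q \in E$ if, for every good prime $p$, there is $a_p \in E_p$ with
\[ a_p^\dag q a_p \in m_0 R_p^\times. \]
Both of our upper bounds come from the following statement, applied with different choices of~$m_0$.

\begin{proposition} \label{prop:main}
Let $E$ be a semisimple $\Q$-algebra of dimension $d$ with a positive involution $\dag$, and let $R$ be a $\dag$-stable order of discriminant~$\Delta$.
Let $q \in E$ be such that $a^\dag q a \in \Q_{>0}$ for some $a \in E$, and let $m_0$ be admissible for~$q$.

Then there is $b \in R + m_0 q^{-1} R$ such that
\[ b^\dag q b = m_0 m_1, \qquad m_1 \in \Z, \qquad 1 \leq m_1 \leq (2\Delta)^{\kappa}, \]
where $\kappa$ is effectively computable and depends only on~$d$.
\end{proposition}

The proof has three steps.
The first two assume that $q \in R$ and give bounds which are polynomial in $\Delta$ and in the size of~$q$.
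We begin by showing that $a^\dag q a$ can be made a small integer.
For this we apply Minkowski's theorem in number fields modelled on the reflex fields of the theory of complex multiplication, followed by the Hasse principle.

Next we bound the denominator of $a$, by regarding its graph as a totally isotropic submodule of $E^2$ and choosing such a submodule with least covolume.
The idea of this minimality argument comes from the work of Cassels~\cite{cassels} and Schlickewei~\cite{schlickewei} on small zeros of quadratic forms.
Here it has to be carried out compatibly with the action of~$E$.

The last step removes the dependence on the size of $q$, by constructing a nearly self-dual lattice.
This plays the role of the maximal lattices in \cite{orr} Lemma~5.4.
We use the usual formula for reduction along an isotropic subgroup, familiar from the theory of Witt groups, which applies equally well at the bad primes.

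\subsection{Application to isogeny estimates}

The isogenies produced by the theorem of Masser and W\"ustholz~\cite{mw:isogeny} need not be polarized.
This is an obstacle in problems of unlikely intersections: see for instance the discussion after \cite{orr:hecke} Theorem~5.2.
Orr's bound removes the obstacle when $A$ is fixed.
Theorem~\ref{thm:uniform} allows $A$ to vary as well.
Let $h_F$ denote the stable Faltings height.

\begin{corollary} \label{cor:mw}
Let $(A,\lambda)$ and $(B,\mu)$ be principally polarized abelian varieties of dimension $g$ over a number field~$K$.
If there is a polarized isogeny $A_{\bar K} \to B_{\bar K}$, then there is one of degree at most
\[ \bigl( [K:\Q] \max(2, h_F(A)) \bigr)^{\kappa''}, \]
where $\kappa''$ depends only on~$g$.
\end{corollary}

\begin{proof}
The least degree of an isogeny $A_{\bar K} \to B_{\bar K}$ and the discriminant of $\End A_{\bar K}$ both satisfy bounds of this shape, by \cite{mw:isogeny} and \cite{mw:endomorphism} (see \cite{gr} for explicit versions).
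The discriminant there is formed with a different trace, which changes it by a factor bounded in terms of~$g$.
Now apply Theorem~\ref{thm:uniform} over~$\bar K$.
\end{proof}

\section{Background: Orders, Involutions and Forms} \label{sec:background}

In this section $E$, $\dag$, $R$, $d$ and $\Delta$ are as in Proposition~\ref{prop:main}.
For $X \geq 2$, the notation $X^{O(1)}$ stands for a quantity bounded by a power of $X$ whose exponent is effectively computable from~$d$.
For the endomorphism algebra of an abelian variety of dimension $g$, we have $d \leq 4g^2$.

\subsection{Inner products and lattices}

Put $\abs{x} = \Tr(x^\dag x)^{1/2}$ for $x \in E$.
A bilinear form on a right $E$-module is \defterm{invariant} if $\langle vx, v' \rangle = \langle v, v'x^\dag \rangle$ for all $x \in E$.
The length attached to an invariant inner product satisfies
\begin{equation} \label{eqn:operator}
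\len{vx} \leq \abs{x} \, \len{v}.
\end{equation}
Indeed $xx^\dag$ acts as a self-adjoint operator.
Its eigenvalues are among its eigenvalues on $E$, and these are non-negative with sum~$\abs{x}^2$.

If $a^\dag q a = m \in \Q_{>0}$, then $q = m (a^{-1})^\dag a^{-1}$.
Hence $q$ is symmetric and invertible, its eigenvalues on $E$ are positive, and $\Tr(x^\dag q y)$ is an invariant inner product on~$E$.
If moreover $q \in R$, then $[R:qR] \leq \abs{q}^d$.

The lattice $R^\vee = \{ y \in E : \Tr(Ry) \subset \Z \}$ contains $R$ with index $\Delta$, so $\Delta R^\vee \subset R$.

We need two facts from the geometry of numbers, concerning a Euclidean lattice of rank~$d$.
\begin{enumerate}[(G1)]
\item If the inner product takes integer values on the lattice and has Gram determinant $D$, then there are $d$ independent lattice vectors of length at most $d^{d/2} D^{1/2}$.
This follows from Minkowski's second theorem, since all the successive minima are at least~$1$.
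\item If the last successive minimum is $\rho$, then the dual lattice has a non-zero vector of length at most $d/\rho$ (\cite{banaszczyk} Theorem~2.1).
\end{enumerate}

\subsection{Forms at good primes} \label{ssec:local}

Write $E = \prod_i E_i$ with $E_i$ simple.
Each factor is stable under the positive involution~$\dag$.
Let $Z_i$ be the centre of $E_i$, let $F_i \subset Z_i$ be the fixed field of $\dag$, and let $s_i^2 = \dim_{Z_i} E_i$.
We call $E_i$ \defterm{orthogonal}, \defterm{symplectic} or \defterm{unitary} according to the type of its involution.
For a Rosati involution, these correspond respectively to Albert types I and II, type III, and type~IV.

Let $p$ be a good prime.
The trace form of $R/pR$ is non-degenerate, so $R/pR$ is semisimple.
Consequently $R_p$ is a product of matrix rings over the rings of integers of unramified extensions of~$\Q_p$.
For each prime $\fp$ of $F_i$ over $p$, it has a $\dag$-stable factor $\rM_{s}(\fo)$, where $s = s_i$ and $\fo$ is the maximal order of $Z_i \otimes_{F_i} F_{i,\fp}$.

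On this factor, $\dag$ is the adjoint involution of a form~$\psi$ (\cite{kmrt} sections~2 and~4).
The form is \defterm{symmetric} if $E_i$ is orthogonal and \defterm{alternating} if $E_i$ is symplectic.
If $E_i$ is unitary then $\psi$ is Hermitian, and we call it \defterm{inert} or \defterm{split} according to the behaviour of $\fp$ in~$Z_i$.
The Gram matrix of $\psi$ normalizes $\rM_s(\fo)$, so after scaling by a power of $p$ we may assume that $\psi$ is unimodular on~$\fo^s$.

A symmetric element $q \in E_p^\times$ gives a form $\psi_q(v,v') = \psi(v,qv')$ of the same type at each~$\fp$.
Replacing $q$ by $x^\dag q x$ corresponds to a change of basis, and $q \in R_p^\times$ if and only if all the $\psi_q$ are unimodular.
We use the following standard facts (see \cite{omeara} \S\S 91--92, \cite{jacobowitz}, and \cite{scharlau} chapters 6, 7 and~10).
Isometries are taken over $\fo[1/p]$.
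\begin{enumerate}[(F1)]
\item The lattice $(\fo^s, \psi_q)$ is an orthogonal sum of \defterm{blocks} $p^j\phi$, where $\phi$ is unimodular of rank~$2$ in the alternating case and of rank~$1$ otherwise.
We call $j$ the \defterm{exponent} of the block.
\item Non-singular alternating forms and split forms are classified by their rank.
Inert forms are classified by their rank and the parity of the valuation of their determinant.
Unimodular symmetric forms are classified by their rank and their determinant modulo squares.
\item If $\psi$ is a unimodular symmetric form, $t$ has odd valuation, and $t\psi$ is isometric to a unimodular form, then $\psi$ is hyperbolic.
This follows from Springer's theorem on residue forms and Hensel's lemma.
\end{enumerate}

\subsection{Hyperbolic primes and the Hasse principle}

We attach a quadratic \'etale $F_i$-algebra $L_i$ to each factor, other than the orthogonal factors with $s_i$ odd.
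If $E_i$ is orthogonal and $s_i$ is even, let $L_i = F_i[T]/(T^2 - \delta_i)$, where $\delta_i$ is the signed discriminant of the involution (\cite{kmrt} section~7).
At each $\fp$ over a good prime, $\delta_i$ is equal to $(-1)^{s_i/2} \det \psi$ modulo squares.
If $E_i$ is unitary and $s_i$ is odd, let $L_i = Z_i$.
In the remaining cases let $L_i = F_i \times F_i$.
All these algebras are unramified at the good primes.

\begin{lemma} \label{lem:hyperbolic}
For a good prime $p$, the following are equivalent:
\begin{enumerate}[(i)]
\item $p$ is hyperbolic;
\item $s_i$ is even for every orthogonal factor and, for all $i$, every prime of $F_i$ over $p$ splits in~$L_i$;
\item there are $u \in R_p^\times$ and $x \in E_p$ such that $x^\dag u x$ is an element of $\Q_p^\times$ of odd valuation.
\end{enumerate}
If they hold, then every $t \in \Q_p^\times$ has the form $x^\dag x$ with $x \in E_p$.
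\end{lemma}

\begin{proof}
Condition (i) says that $\psi$ is hyperbolic at every $\fp$ over~$p$ (\cite{kmrt} section~6).
Alternating forms and split forms are always hyperbolic.
By (F2), a unimodular inert form is hyperbolic exactly when its rank is even, and a unimodular symmetric form is hyperbolic exactly when its rank is even and its signed discriminant is a square.
So (i) and (ii) are equivalent.

If $e$ is an idempotent with $e^\dag = 1-e$, then
\begin{equation} \label{eqn:idempotent}
x = te + e^\dag \quad \text{satisfies} \quad x^\dag x = t.
\end{equation}
This proves the last assertion, and shows that (i) implies (iii).

Assume (iii), and let $t = x^\dag u x$.
Then $u$ is symmetric, and $t\psi$ is isometric to the unimodular form~$\psi_u$.
In the inert case, comparing determinants shows that the rank is even.
In the symmetric case we apply (F3).
Hence (i) holds.
\end{proof}

\begin{lemma} \label{lem:hasse}
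Suppose that $s_i$ is even for every orthogonal factor.
Let $t \in \Q_{>0}$ be a square in $\Q_p$ for every bad prime $p$, and suppose that $v_p(t)$ is even for every good prime $p$ which is not hyperbolic.
Then $t = x^\dag x$ for some $x \in E$.
\end{lemma}

\begin{proof}
Let $Y_t$ be the $\Q$-variety of elements $x$ of $E$ satisfying
\[ x^\dag x = t, \qquad \Nrd_{E_i/F_i}(x_i) = t^{s_i/2} \text{ for each orthogonal factor } E_i. \]
It is a torsor under the group $Y_1$, which is a product of Weil restrictions of special orthogonal, symplectic and unitary groups.
This group is connected, and the Cayley transform shows that it is a rational variety over~$\Q$.
Torsors under such a group satisfy the Hasse principle (\cite{sansuc} Corollaire~9.7; see also \cite{kneser} chapter~5).
So it suffices to find local points of~$Y_t$.

At the real place and at the bad primes, take $x = \sqrt{t}$.
At a hyperbolic prime, take the element in \eqref{eqn:idempotent}.
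It has the correct reduced norms because $e$ and $e^\dag$ have the same rank in each orthogonal factor.

At any other prime, $t$ is a unit times a square.
By (F2), $t\psi$ is isometric to $\psi$ at each $\fp$, so we can solve $x^\dag x = t$.
In the symmetric case we get $\det x = \pm t^{s_i/2}$, and we correct the sign if necessary by composing with a reflection.
\end{proof}

\section{An Example of Dependence on the Discriminant} \label{sec:example}

Before proving Theorem~\ref{thm:uniform}, we show that the power of $\Delta$ in it cannot be omitted.

\begin{proposition} \label{prop:example}
Let $g \geq 2$.
There are principally polarized complex abelian varieties $(A,\lambda)$ and $(B,\mu)$ of dimension $g$, with $\Delta = \Delta(A,\lambda)$ arbitrarily large, such that
\begin{enumerate}
\item there is an isogeny $A \to B$ of degree~$2$, and
\item polarized isogenies $A \to B$ exist, but all have multiplier at least $\Delta/8$.
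\end{enumerate}
\end{proposition}

\begin{proof}
Let $t \geq 2$ be an integer and let $D = t^2-2$.
In the ring $\fo = \Z[\sqrt{-2D}]$, the subgroup $\fa = 2\Z + \sqrt{-2D}\,\Z$ is an ideal of index~$2$.
Choose a principally polarized abelian variety $A'$ of dimension $g-1$ with $\End A' = \Z$, and give
\[ A = \C/\fo \times A', \qquad B = \C/\fa \times A' \]
the product polarizations.
Then $\End A = \fo \times \Z$, so $\Delta = 8D$.
Also $\Hom(A,B) = \fa \times \Z$.

The map $\C/\fo \to \C/\fa$ given by $2x + y\sqrt{-2D}$ has degree $2x^2 + Dy^2$.
In particular $(2,1) \in \Hom(A,B)$ has degree~$2$.
The homomorphism $(2x + y\sqrt{-2D}, z)$ is a polarized isogeny with multiplier $m$ if and only if
\[ 2x^2 + Dy^2 = z^2 = m > 0. \]
One solution is $(x,y,z) = (1,1,t)$.
Since $2$ is not a square, every solution has $y \neq 0$ and therefore $m \geq D$.
\end{proof}

\section{Uniform Bound for the Degree of Polarized Isogenies} \label{sec:uniform}

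We first deduce Theorem~\ref{thm:uniform} from Proposition~\ref{prop:main}.
The following three subsections contain the three steps in the proof of the proposition.

\subsection{Proof that Proposition~\ref{prop:main} implies Theorem~\ref{thm:uniform}}

For $\phi \in \Hom(A,B) \otimes \Q$, put $\phi^\dag = \lambda^{-1} \phi^\vee \mu$, so that $\phi^*\mu = \lambda \phi^\dag \phi$.
Let $f \colon A \to B$ be an isogeny and let $q = f^\dag f \in E$.
If $h_0 \colon A \to B$ is a polarized isogeny with multiplier $m$, then $a = f^{-1}h_0$ satisfies
\begin{equation} \label{eqn:aqa}
a^\dag q a = m.
\end{equation}

\begin{lemma} \label{lem:geometric}
In this situation, suppose that $m_0$ is admissible for $q$ and that $m_0 (f^\dag)^{-1}$ is a homomorphism.
Then there is a polarized isogeny $A \to B$ with multiplier at most $(2\Delta)^{O(1)} m_0$.
\end{lemma}

\begin{proof}
Take $b$ from Proposition~\ref{prop:main} and put $h = fb$.
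Since $fq^{-1} = (f^\dag)^{-1}$, we have
\[ h \in fR + m_0 (f^\dag)^{-1} R \subset \Hom(A,B). \]
Moreover $h^\dag h = b^\dag q b = m_0m_1$.
\end{proof}

Now let $N$ be as in Theorem~\ref{thm:uniform}.
Then $N\lambda^{-1}$, $Nf^{-1}$ and $N(\mu f)^{-1}$ are homomorphisms.
By duality, so is
\[ N(f^\dag)^{-1} = N \bigl( (\mu f)^\vee \bigr)^{-1} \lambda. \]
It follows that $Nq$ and $N^2q^{-1}$ are endomorphisms of~$A$.
They are symmetric, so they lie in~$R$.
Thus $q \in R_p^\times$ whenever $p \nmid N$.

For each $p \mid N$, choose $l_p \in \{ v_p(N), v_p(N)+1 \}$ with the same parity as $v_p(m)$.
Let $m_0 = \prod_{p \mid N} p^{l_p}$.
This is admissible for $q$: we take $a_p = 1$ if $p \nmid N$, and we take $a_p$ to be $a$ times a suitable power of $p$ if $p \mid N$.
Since $N \mid m_0$ and $m_0 \leq N \rad N$, Lemma~\ref{lem:geometric} gives the bound for the multiplier.
When the polarizations are principal we may take $N = n$, which gives the bound for the degree.

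\subsection{Finding a small multiplier}

We return to the notation of section~\ref{sec:background}.
The next lemma is the usual Minkowski argument for ray classes.

\begin{lemma} \label{lem:ray}
Let $M$ be a number field of degree $\nu$, let $T$ be a positive integer, and let $\fa$ be a non-zero integral ideal of $M$ coprime to~$T$.
There is $\alpha \in \fa$ such that $\alpha \equiv 1 \bmod T$ and
\[ 0 < \Nm_{M/\Q}(\alpha) \leq c(\nu) \, T^\nu \abs{\disc M}^{\nu/2} \Nm(\fa), \]
where $c(\nu)$ is effectively computable.
\end{lemma}

\begin{proof}
Give $M \otimes \R$ the supremum norm.
Every non-zero vector of the lattice $T\fa$ has length at least $\theta = T\Nm(\fa)^{1/\nu}$, and the covolume of this lattice is at most $\abs{\disc M}^{1/2} \theta^\nu$.
By Minkowski's second theorem, its covering radius is at most $r = c'(\nu) \abs{\disc M}^{1/2} \theta$.

The elements of $\fa$ which are congruent to $1$ modulo $T$ form a coset of~$T\fa$.
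So one of them lies within distance $r$ of the scalar~$2r$.
Its norm is positive and at most $(3r)^\nu$.
\end{proof}

\begin{lemma} \label{lem:multiplier}
Let $q \in R$ and $X \geq \max(2, \Delta, \abs{q})$.
If $a^\dag q a \in \Q_{>0}$ for some $a \in E$, then $a$ can be chosen so that $a^\dag q a$ is a positive integer of size~$X^{O(1)}$.
\end{lemma}

\begin{proof}
After scaling $a$, we may assume that $m = a^\dag q a$ is a squarefree integer.
Write $m = m'm''$, where $m' = \gcd(m, 2\Delta[R:qR])$.
Then $m' \leq X^{O(1)}$, so we may assume that $m'' > 1$.
If $p \mid m''$, then $p$ is good and $q \in R_p^\times$, so $p$ is hyperbolic by Lemma~\ref{lem:hyperbolic}.
In particular $s_i$ is even for every orthogonal factor, and all the $L_i$ are defined.

Each embedding $F_i \to \bar\Q$ has two extensions to a homomorphism $L_i \to \bar\Q$.
Let $\Sigma$ be the set of ways of choosing one extension for every $i$ and every embedding of~$F_i$.
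The absolute Galois group of $\Q$ acts on $\Sigma$.
Let $\prod_j M_j$ be the corresponding product of number fields.
Its dimension is $\#\Sigma \leq 2^d$, and it is unramified at the good primes.
The exponent of a prime in the discriminant of a number field is bounded in terms of the degree, so $\abs{\disc M_j} \leq (2\Delta)^{O(1)}$.

Let $p$ be a good prime and let $\sigma$ be a Frobenius element at~$p$.
The lengths of the orbits of $\sigma$ on $\Sigma$ are the residue degrees of the primes of the fields $M_j$ over~$p$.
We apply condition (ii) of Lemma~\ref{lem:hyperbolic}.
\begin{enumerate}[(a)]
\item If $p$ is hyperbolic, then above each orbit of $\sigma$ on the embeddings of $F_i$ lie two orbits of the same length.
Choosing one of them in each case gives a fixed point in~$\Sigma$.
So some $M_j$ has a prime of norm~$p$.
\item If $p$ is not hyperbolic, then some power $\sigma^l$ fixes an embedding of some $F_i$ and exchanges its two extensions.
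No odd power of $\sigma^l$ has a fixed point in $\Sigma$.
So all the primes of the $M_j$ over $p$ have even residue degree.
\end{enumerate}

By (a), $m'' = \prod_j \Nm(\fa_j)$ for some integral ideals $\fa_j$ of $M_j$, which are coprime to~$8\Delta$.
Choose $\alpha_j \in \fa_j$ by Lemma~\ref{lem:ray} with $T = 8\Delta$, and put
\[ t = \prod_j \Nm_{M_j/\Q}(\alpha_j) = m''t'. \]
Then $t'$ is a positive integer of size $(2\Delta)^{O(1)}$.
Since $t \equiv 1 \bmod 8\Delta$, it is a square in $\Q_p$ for every bad prime~$p$.
By (b), it has even valuation at every good prime which is not hyperbolic.
Lemma~\ref{lem:hasse} therefore gives $x \in E$ with $x^\dag x = t$, and
\[ (ax/m'')^\dag \, q \, (ax/m'') = mt/m''^2 = m't' \leq X^{O(1)}. \qedhere \]
\end{proof}

\subsection{Finding a small denominator}

The Hasse principle tells us nothing about the size of the element $a$ in Lemma~\ref{lem:multiplier}.
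We now replace it by an element with small denominator.

\begin{lemma} \label{lem:denominator}
Let $q \in R$, let $m$ be a positive integer and let $X \geq \max(2, \Delta, \abs{q}, m)$.
If $a^\dag q a = m$ for some $a \in E$, then there are $b \in R$ and a positive integer $t \leq X^{O(1)}$ such that $b^\dag q b = mt^2$.
\end{lemma}

\begin{proof}
On the right $E$-module $V = E^2$, define
\[ \langle v,v' \rangle = \Tr(v_1^\dag q v_1') + m\Tr(v_2^\dag v_2'), \qquad \tau(v,v') = \langle Jv, v' \rangle, \]
where $J(v_1,v_2) = (v_1,-v_2)$.
Both forms are symmetric and invariant.
The first is an inner product, and $\abs{\tau(v,v')} \leq \len{v}\len{v'}$.
On the lattice $\Lambda = R^2$, both take integer values and have Gram determinant $\pm D$, where
\[ D = \Delta^2 m^d [R:qR] \leq X^{O(1)}. \]
By (G1), $E$ has a $\Q$-basis $r_1, \dotsc, r_d \in R$ such that $\beta = \max_i \abs{r_i} \leq X^{O(1)}$.
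Put $C = d^2 D\beta$, and let $Q$ be the least integer greater than $2d\beta C$.

By a \defterm{Lagrangian} we mean an $E$-submodule of $V$ which is its own orthogonal complement for~$\tau$.
Every Lagrangian has dimension $d$ over $\Q$, and $(a,1)E$ is an example.
Choose a Lagrangian $W$ for which the covolume of $W \cap \Lambda$ is least.
This is possible because the square of the covolume is a positive integer.
Let $\rho$ be the last successive minimum of $W \cap \Lambda$.
We will prove that
\begin{equation} \label{eqn:rho}
\rho^2 \leq DQ^{d+1}.
\end{equation}

\subsubsection*{Step 1: a lattice vector near $W$}
By (G2), the dual lattice of $W \cap \Lambda$ in $W$ contains a vector $\xi$ with $0 < \len{\xi} \leq d/\rho$.
Since $W \cap \Lambda$ is primitive in $\Lambda$, the linear form $\langle \xi, - \rangle$ on $W \cap \Lambda$ extends to a homomorphism $\Lambda \to \Z$.
Multiplying this extension by $D$ gives a linear form $\tau(y,-)$ with $y \in \Lambda$.
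Put $u = DJ\xi$.
The forms $\tau(y,-)$ and $\tau(u,-)$ agree on $W$, so
\[ y = y_0 + u, \qquad y_0 \in W, \quad u \in JW, \quad 0 < \len{u} \leq dD/\rho. \]
Note that $JW$ is also a Lagrangian, and that it is perpendicular to $W$ for the inner product.

Express $y_0$ in terms of $d$ independent vectors of $W \cap \Lambda$ of length at most $\rho$, and apply Dirichlet's approximation theorem to the coefficients.
We obtain an integer $\nu$ with $1 \leq \nu \leq Q^d$ and a vector $y_1 \in W \cap \Lambda$ such that $z_0 = \nu y_0 - y_1$ has length at most $d\rho/Q$.
Let
\[ z = \nu y - y_1 = z_0 + \nu u. \]
Then $z \in \Lambda$, $z \notin W$ and
\begin{equation} \label{eqn:z}
\len{z} \leq d\rho/Q + Q^d dD/\rho.
\end{equation}

\subsubsection*{Step 2: the submodule $zE$ is totally isotropic}
Expand $\tau(zr_i,z)$ using $z = \nu y - y_1$.
Since $\tau(y_1r_i,y_1) = 0$, the result is an integer divisible by~$\nu$.
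On the other hand, $W$ and $JW$ are totally isotropic submodules, so the expression $z = z_0 + \nu u$ and \eqref{eqn:operator} give
\[ \abs{\tau(zr_i,z)} = \nu \abs{\tau(z_0r_i,u) + \tau(ur_i,z_0)} \leq 2\nu\beta \len{z_0} \len{u} \leq 2\nu C/Q < \nu. \]
Hence $\tau(zr_i,z) = 0$ for all~$i$.
By invariance, $\tau$ vanishes on $zE \times zE$.

\subsubsection*{Step 3: comparison with a second Lagrangian}
Write $\perp$ for orthogonal complements with respect to $\tau$, and put
\[ W_0 = W \cap (zE)^\perp, \qquad W' = W_0 + zE. \]
By Step~2, $W'^\perp = (W + zE) \cap (zE)^\perp = W'$.
So $W'$ is a Lagrangian.
Since $z \notin W$, the integer $j = d - \dim W_0$ is positive.

Let $\pi$ be the projection of $V$ with kernel $W_0$ which is orthogonal for the inner product.
The covolume of $W \cap \Lambda$ is the product of the covolumes of $W_0 \cap \Lambda$ and $\pi(W \cap \Lambda)$, and similarly for~$W'$.
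By the choice of $W$, the covolume of $\pi(W \cap \Lambda)$ is at most that of $\pi(W' \cap \Lambda)$.
Both lattices have rank~$j$.
The second contains $j$ independent vectors of the form $\pi(zr_i)$, so its covolume is at most $(\beta\len{z})^j$.

To bound the first covolume from below, observe that for all $v \in W$,
\[ \tau(v,zr_i) = \nu\tau(v,yr_i) = \nu\tau(v,ur_i). \]
Thus $\tau(-,ur_i)$ takes integer values on $W \cap \Lambda$ and vanishes on~$W_0$.
If $v \in W \cap \Lambda$ and $v \notin W_0$, then $\tau(v,ur_i) \neq 0$ for some $i$, and so
\[ 1 \leq \abs{\tau(\pi(v),ur_i)} \leq \len{\pi(v)} \, \beta dD/\rho. \]
In other words, every non-zero vector of $\pi(W \cap \Lambda)$ has length at least $d\rho/C$.
By Minkowski's first theorem, the covolume of this lattice is at least $(\rho/C)^j$.

Combining these estimates with \eqref{eqn:z}, we get
\[ \rho/C \leq \beta\len{z} \leq \rho/(2C) + \beta Q^d dD/\rho. \]
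Therefore $\rho^2 \leq 2d\beta C \cdot DQ^d$, which proves \eqref{eqn:rho}.

\subsubsection*{Step 4: conclusion}
Since $\tau$ is positive definite on $E \oplus 0$, the second projection $W \to E$ is injective.
The image of $W \cap \Lambda$ contains $d$ independent elements $x$ with $\abs{x} \leq \rho$.
By Hadamard's inequality, its index $t$ in $R$ is at most $\rho^d \leq X^{O(1)}$.
The image contains $t \cdot 1$, so there is a vector $v = (b,t) \in W \cap \Lambda$.
For every $x \in E$ we have
\[ \Tr \bigl( (b^\dag q b - mt^2)x \bigr) = \tau(v,vx) = 0. \]
Hence $b^\dag q b = mt^2$.
\end{proof}

\subsection{A nearly self-dual lattice}

It remains to replace $q$ by an element $x^\dag q x$ whose size is controlled by $\Delta$ alone.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Replacing $q$ by $q/m_0$, we may assume that $m_0 = 1$.
Give $E$ the invariant inner product $\langle x,y \rangle = \Tr(x^\dag q y)$, and denote dual lattices by a star.
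The dual of a right $R$-lattice is a right $R$-lattice.
For $x \in E^\times$ we have
\begin{equation} \label{eqn:dual}
(xR)^* = x (x^\dag q x)^{-1} R^\vee,
\end{equation}
and the same formula holds over~$\Z_p$.

We use two right $R$-lattices.
The first is $\Lambda = R \cap q^{-1}R$.
By \eqref{eqn:dual}, $\Lambda^* = q^{-1}R^\vee + R^\vee$.
Hence
\begin{equation} \label{eqn:Lambda}
\Lambda \subset \Lambda^* \quad \text{and} \quad \Delta\Lambda^* \subset R + q^{-1}R.
\end{equation}

The second is the lattice $\Xi$ with completions $a_pR_p$, where the $a_p$ are chosen as follows.
If $p$ is good, we use admissibility to arrange that $a_p^\dag q a_p \in R_p^\times$.
We can take $a_p = 1$ for almost all~$p$, so that $\Xi$ exists.
If $p$ is bad, let $a_p$ be $a$ times a power of $p$, chosen so that the scalar $a_p^\dag q a_p$ has valuation $0$ or~$1$.
By \eqref{eqn:dual},
\[ \Xi \subset \Xi^* \quad \text{and} \quad [\Xi^* : \Xi] \leq (2\Delta)^d \Delta. \]

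Now put
\[ \Gamma = \Lambda + (\Lambda^* \cap \Xi) \subset \Lambda^*. \]
Using $\Lambda \subset \Lambda^*$ and the modular law, we find that
\[ \Gamma^* = \Lambda^* \cap (\Lambda + \Xi^*) = \Lambda + (\Lambda^* \cap \Xi^*). \]
Thus $\Gamma \subset \Gamma^*$.
Furthermore $\Gamma^*/\Gamma$ is a quotient of $(\Lambda^* \cap \Xi^*)/(\Lambda^* \cap \Xi)$, which embeds in $\Xi^*/\Xi$.
So the inner product takes integer values on $\Gamma$, with Gram determinant at most $(2\Delta)^{d+1}$.

By (G1), $\Gamma$ contains a $\Q$-basis $x_1, \dotsc, x_d$ of $E$ consisting of vectors of length $(2\Delta)^{O(1)}$.
The determinant of multiplication by $\sum c_ix_i$ on $E$ is a non-zero polynomial of degree $d$ in the $c_i$, so it does not vanish on all of $\{0, \dotsc, d\}^d$.
We obtain $x \in \Gamma \cap E^\times$ with $\langle x,x \rangle \leq (2\Delta)^{O(1)}$.

For all $r \in R$ we have $\Tr(x^\dag q x r) = \langle x,xr \rangle \in \Z$.
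So $x^\dag q x \in R^\vee$, and
\[ q_1 = (\Delta x)^\dag q (\Delta x) \in R. \]
The equation $a_1^\dag q_1 a_1 \in \Q_{>0}$ has the solution $a_1 = (\Delta x)^{-1}a$.
In particular the eigenvalues of $q_1$ are positive, so
\[ \abs{q_1} = \Tr(q_1^2)^{1/2} \leq \Tr(q_1) = \Delta^2 \langle x,x \rangle \leq (2\Delta)^{O(1)}. \]

Lemmas \ref{lem:multiplier} and~\ref{lem:denominator}, applied to $q_1$, give $b_1 \in R$ such that $m_1 = b_1^\dag q_1 b_1$ is a positive integer of size $(2\Delta)^{O(1)}$.
Let $b = \Delta x b_1$.
Then $b^\dag q b = m_1$, and $b \in R + q^{-1}R$ by \eqref{eqn:Lambda}.
\end{proof}

\section{The Best Exponent for a Fixed Abelian Variety} \label{sec:exponent}

In this section we prove Theorem~\ref{thm:exponent}.
The base field is algebraically closed, the polarizations are principal, and $R = \End A$.
The simple factors $E_i$ of $E$ correspond to the varieties $A_i$ of section~\ref{ssec:intro-exponent}, and
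\begin{equation} \label{eqn:degree}
\deg x = \prod_i \abs{\Nm_{Z_i/\Q} \Nrd_{E_i/Z_i}(x_i)}^{\gamma_i} \quad \text{for all } x \in R
\end{equation}
by \cite{milne} Proposition~12.12.

\subsection{The upper bound}

Let $q = f^\dag f \in R$, so that $\deg q = n^2$, and let $a$ and $m$ be as in \eqref{eqn:aqa}.
Let $\epsilon$ be the central idempotent of $E$ belonging to $\prod_{i \in I} E_i$.
Thus $\epsilon = 1$ unless $A$ has a supersingular factor.
Since $\epsilon \in R^\vee$, we have $\Delta\epsilon \in R$.

For each prime $p$, let $j_p$ be the least non-negative integer such that $p^{j_p}q^{-1}\epsilon \in R_p\epsilon$.
We call $p$ \defterm{obstructed} if it is good and there is no $a_p \in E_p$ with $a_p^\dag q a_p \in p^{j_p}R_p^\times$.
Put $l_p = j_p+1$ if $p$ is obstructed, and $l_p = j_p$ otherwise.

\begin{lemma} \label{lem:local-exponent}
For every prime $p$ we have $g l_p \leq k v_p(n)$.
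The integer $m_0 = \prod_p p^{l_p}$ is admissible for~$q$.
\end{lemma}

\begin{proof}
A factor $E_i$ with $i \notin I$ is symplectic, so by (F2) it places no restriction on the existence of~$a_p$.
In particular the lemma holds with $m_0=1$ if $I$ is empty.
Assume that $I$ is non-empty.

As $q_i$ is symmetric, its reduced characteristic polynomial has coefficients in~$F_i$.
If $E_i$ is symplectic, this polynomial is the square of a monic polynomial which also kills $q_i$ (\cite{kmrt} Proposition~2.9), and we replace it by that square root.
In every case, let $P_i \in \Z[T]$ be the norm from $F_i$ to $\Q$ of the resulting polynomial.
Then $P_i(q_i) = 0$, and \eqref{eqn:degree} gives
\begin{equation} \label{eqn:n}
n = \prod_i \abs{P_i(0)}^{w_i}.
\end{equation}
The polynomial $P = \prod_{i \in I} P_i$ satisfies $P(q)\epsilon = 0$, so $P(0)q^{-1}\epsilon \in R\epsilon$.
Therefore
\[ wj_p \leq w \, v_p(P(0)) \leq v_p(n). \]
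This proves the inequality when $p$ is not obstructed.

Suppose that $p$ is obstructed.
Then $v_p(m) \not\equiv j_p \bmod 2$, since otherwise we could take $a_p$ to be a scalar multiple of~$a$.
Also $p$ is not hyperbolic, since otherwise Lemma~\ref{lem:hyperbolic} would let us take $a_p = ax$ with $x^\dag x = p^{j_p}/m$.

Use (F1) to decompose $\psi_q$ into blocks, at each prime $\fp$ over $p$ of each $F_i$ with $i \in I$.
The exponents of these blocks are non-negative and the largest is~$j_p$.
By \eqref{eqn:n}, a block of exponent $j$ at $\fp$ contributes $j w_i \deg\fp$ to~$v_p(n)$.
If all the exponents were even, we could construct $a_p$ by rescaling each block by a power of~$p$.
Hence some exponent is odd.
There are two cases.

\subsubsection*{Case 1}
At least two blocks have positive exponent.
Then $v_p(n) \geq (j_p+1)w$.

\subsubsection*{Case 2}
Exactly one block has positive exponent.
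Then $j_p$ is odd and $v_p(m)$ is even.
At the prime $\fp$ where this block occurs, $\psi_q$ is isometric to~$m\psi$.
If $\psi$ were symmetric or inert, then $\det\psi_q$ would have even valuation, whereas its valuation is~$j_p$.
So $\psi$ is alternating or split, and $\fp$ is one of the primes in the definition of~$w'$.
It follows that $v_p(n) \geq j_pw' \geq (j_p+1)w'/2$.

\medskip

In both cases $gl_p \leq kv_p(n)$.
In particular, the product defining $m_0$ is finite.
The condition for admissibility holds by definition at the good primes which are not obstructed.
At the obstructed primes it holds because $l_p \equiv v_p(m) \bmod 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(1)]
By Lemma~\ref{lem:local-exponent}, $m_0^g \leq n^k$.
By construction, $m_0q^{-1}\epsilon \in R\epsilon$.
If $\epsilon = 1$, then $m_0(f^\dag)^{-1} = f m_0q^{-1}$ is a homomorphism, and Lemma~\ref{lem:geometric} completes the proof.

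Otherwise the characteristic is a prime $\ell$.
It divides $\Delta$, because $E_\ell$ is not a product of matrix algebras over fields.
Let $A_0$ be the image of $\Delta(1-\epsilon)$ and let $B_0 = f(A_0)$.
These are supersingular abelian varieties of the same dimension.
Each receives an isogeny from a product of supersingular elliptic curves, of degree at most $\ell^{c(g)}$ (see \cite{li-oort} chapter~1 and \cite{yu}).
Any two supersingular elliptic curves are related by an isogeny of degree at most $\ell$, by Minkowski's theorem applied to their lattice of homomorphisms, which has rank $4$ and discriminant~$\ell^2$.
Hence there is an isogeny $f_0 \colon A_0 \to B_0$ of degree $n_0 \leq \Delta^{c'(g)}$.

We replace $f$ by the isogeny
\[ f_1 = f \circ \Delta\epsilon + f_0 \circ \Delta(1-\epsilon) \colon A \to B. \]
Its inverse is given by
\[ \Delta f_1^{-1} = \epsilon f^{-1} + f_0^{-1} (1 - f\epsilon f^{-1}), \]
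where we view $1 - f\epsilon f^{-1}$ as an element of $\Hom(B,B_0) \otimes \Q$.
Now $\Delta m_0 \epsilon f^{-1} = (\Delta m_0 q^{-1}\epsilon) f^\dag$ is a homomorphism.
It follows that $\Delta^2 n_0m_0 f_1^{-1}$ is a homomorphism, and by duality so is $\Delta^2 n_0m_0 (f_1^\dag)^{-1}$.

Admissibility is preserved when $m_0$ is multiplied by a square, and when $q$ is replaced by $x^\dag q x$ with $x \in E^\times$.
So $(\Delta n_0)^2m_0$ is admissible for $f_1^\dag f_1$.
We conclude by applying Lemma~\ref{lem:geometric} to $f_1$ and this integer.
\end{proof}

\subsection{The lower bound}

We will construct isogenies $f$ for which $\psi_q$ has only one block of positive exponent at a given prime~$p$.
We choose the kernel of $f$ so that, locally at $p$, every homomorphism $A \to B$ factors through~$f$.
In the symplectic case, this choice relies on the following fact.

\begin{lemma} \label{lem:typeIII}
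If $i \in I$ and $A_i$ has type III, then $\gamma_i \geq 2$.
\end{lemma}

\begin{proof}
We have $\gamma_i = \dim A_i/[F_i:\Q]$.
In characteristic zero this is even, because the rational homology of a complex model of $A_i$ is a vector space over a quaternion algebra with centre~$F_i$.

In positive characteristic, suppose that $\gamma_i = 1$.
Then $\End A_i \otimes \Q$ contains a field of degree $2\dim A_i$.
By a theorem of Grothendieck~\cite{oort}, $A_i$ is isogenous to a variety defined over a finite field.
By Tate's theorem~\cite{tate}, $F_i$ is generated by the Frobenius endomorphism over any sufficiently large finite field.
A totally real Weil number has rational square, so $F_i = \Q$.
Thus $A_i$ is a supersingular elliptic curve, contrary to $i \in I$.
\end{proof}

\begin{lemma} \label{lem:construction}
There is a constant $C = C(A,\lambda)$ with the following property.
Let $i \in I$, and let $\fp$ be a prime of $F_i$ of residue degree $r$ over a prime $p > C$.
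If $E_i$ is unitary, assume that $\fp$ splits in~$Z_i$.

Then there are a principally polarized abelian variety $(B,\mu)$ and an isogeny $f \colon A \to B$ such that:
\begin{enumerate}
\item $p^{r\gamma_i} \leq \deg f \leq Cp^{r\gamma_i}$;
\item polarized isogenies $A \to B$ exist, and their multipliers are all divisible by~$p$;
\item if $E_i$ is orthogonal or $p$ is not hyperbolic, then these multipliers are all divisible by~$p^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Jordan--Zassenhaus theorem, there is $C_1$ such that every right $R$-lattice $\fa$ spanning $E$ contains some $x \in E^\times$ with $[\fa:xR] \leq C_1$.
Take $C$ larger than $C_1^{2g}$, $2\Delta$ and the characteristic.
Write $\gamma = \gamma_i$, and let $\rM_s(\fo)$ and $\psi$ be attached to $\fp$ as in section~\ref{ssec:local}.

Choose a basis of $\fo^s$ adapted to a block decomposition of~$\psi$.
Let $x_p \in R_p$ be $\diag(\varpi,1,\dotsc,1)$ at $\fp$ and $1$ in the other factors, where $\varpi = (p,1)$ if $\psi$ is split and $\varpi = p$ otherwise.
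At $\fp$, the element $x_p^\dag x_p$ is
\[ \diag(p^2,1,\dotsc,1), \qquad \diag(p,p,1,\dotsc,1), \qquad \diag(p,1,\dotsc,1) \]
in the symmetric, alternating and split cases respectively.

Choose $x$ as above for the right ideal $\fa = R \cap x_pR_p$.
Since $p > C_1$, we have $x \in x_pR_p^\times$.
By \eqref{eqn:degree}, the $p$-part of $\deg x$ is $p^{r\gamma}$.
Its prime-to-$p$ part is at most $C_1^{2g}$, because $\deg x$ divides $[R:xR]^{2g}$.
Let $q = x^\dag x$.
This is a unit in every factor of $R_p$ other than $\rM_s(\fo)$, and the $\fo$-module $q^{-1}\fo^s/\fo^s$ is isomorphic to
\begin{equation} \label{eqn:modules}
\fo/p^2\fo, \qquad (\fo/p\fo)^2, \qquad \fo/p\fo
\end{equation}
in the three cases.

Let $T$ be the $p$-adic Tate module of~$A$.
Its component at $\fp$ is isomorphic to $(\fo^s)^\gamma$ as an $\rM_s(\fo)$-module.
The $p$-part of the kernel of the polarization $\lambda q = x^*\lambda$ is $q^{-1}T/T$.
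This group has order $p^{2r\gamma}$ and carries the non-degenerate alternating commutator pairing.
Its maximal isotropic subgroups have order $p^{r\gamma}$.

Consider the right $R_p$-modules $\mathfrak b$ such that $R_p \subset \mathfrak b \subset q^{-1}R_p$ and $\mathfrak b/R_p$ is simple.
By Morita equivalence, they correspond to the simple submodules of the module in \eqref{eqn:modules}.
So their number is $1$, $p^r+1$ or $2$ in the three cases, and each satisfies $[\mathfrak bT:T] = p^{r\gamma}$.

The number of maximal isotropic subgroups of $q^{-1}T/T$ is strictly larger.
To see this, note that every element of the group belongs to such a subgroup.
In the symmetric case, the group is free over $\Z/p^2\Z$.
Its $p$-torsion is one maximal isotropic subgroup, and an element of order $p^2$ lies in another.
In the other two cases, the group is an $\F_p$-vector space, so it has at least
\[ (p^{2r\gamma}-1)/(p^{r\gamma}-1) = p^{r\gamma}+1 \]
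maximal isotropic subgroups.
This exceeds $2$, and in the alternating case it exceeds $p^r+1$ by Lemma~\ref{lem:typeIII}.
We can therefore choose a maximal isotropic subgroup $T'/T$ such that $T'$ contains none of the lattices~$\mathfrak bT$.

Let $G \subset A$ be the product of $T'/T$ with the prime-to-$p$ part of $\ker x$.
It is isotropic for $\lambda q$ and has order $\deg x$.
Let $f \colon A \to B = A/G$ be the quotient map.
By \cite{mumford} \S 23, there is a polarization $\mu$ of $B$ with $f^*\mu = \lambda q$.
Comparing degrees shows that $\mu$ is principal.
Assertion (1) holds because $\deg f = \deg x$.
Since $(fx^{-1})^\dag (fx^{-1}) = 1$, an integer multiple of $fx^{-1}$ is a polarized isogeny.

Let $H = \{ b \in E : fb \in \Hom(A,B) \}$.
This is a right $R$-module containing~$R$.
For $b \in H$, we have $qb = f^\dag fb \in R$ and $bT \subset T'$.
If $H \otimes \Z_p$ were strictly larger than $R_p$, it would contain one of the modules $\mathfrak b$, contrary to the choice of~$T'$.
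Hence $H \subset R_p$.

Finally, let $fb$ be any polarized isogeny $A \to B$, with multiplier~$m$.
Then $b \in R_p$ and $b^\dag q b = m$, so $mq^{-1} = bb^\dag \in R_p$.
Thus $m$ kills the module in \eqref{eqn:modules}.
This shows that $p \mid m$, and that $p^2 \mid m$ if $E_i$ is orthogonal.
If $p$ is not hyperbolic, then the equation $m = (xb)^\dag(xb)$ and Lemma~\ref{lem:hyperbolic} show that $v_p(m)$ is even, so again $p^2 \mid m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}(2)]
If $I$ is empty, then $k = 0$ and the assertion is trivial.
Otherwise choose $i \in I$ with $w_i = w$, and apply Lemma~\ref{lem:construction} at large primes $p$ which split completely in~$Z_i$.
If $E_i$ is orthogonal, then $n \leq Cp^{2w}$ and every polarized isogeny has degree at least~$p^{2g}$.
If not, then $n \leq Cp^w$ and every polarized isogeny has degree at least~$p^g$.
In both cases the degree is at least $(n/C)^{g/w}$.

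Now suppose that $w' < \infty$, and choose $i$ and $\fp$ attaining this minimum.
By Lemma~\ref{lem:hyperbolic}, the existence of such a prime $\fp$ over a good prime $p$ depends only on the Frobenius class of $p$ in the splitting field of the algebras $Z_j$ and~$L_j$.
This field is unramified at the good primes.
By the Chebotarev density theorem, the minimum is therefore attained over infinitely many primes~$p$.
At these primes, Lemma~\ref{lem:construction} gives $n \leq Cp^{w'}$, while every polarized isogeny has degree at least $p^{2g} \geq (n/C)^{2g/w'}$.

In both constructions $n \geq p$, so $n \to \infty$.
One of them proves the assertion with $c = C^{-k}$.
\end{proof}

\end{document}
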